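# On the L-equivalence of simply K-equivalent varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** K-equivalent smooth projective varieties have the same class in the Grothendieck ring of varieties, provided that one completes this ring or inverts the classes of the projective spaces. We show that for simple K-equivalences, in any dimension and over any field of characteristic zero, it is enough to invert the class of the affine line. The main point is a comparison of twisted flag varieties of types $G_2$ and $F_4$. We also obtain that the pairs of zero loci attached to an arbitrary family of roofs are L-equivalent.

## Introduction

**0.1.** Let $k$ be a field of characteristic zero. Two smooth projective $k$-varieties $X_+$ and $X_-$ are *K-equivalent* if there are birational morphisms $W\to X_\pm$ from a smooth projective $W$ such that $K_{W|X_+}=K_{W|X_-}$.

We may suppose that this divisor has simple normal crossings. Write it as $\sum_{i\in S}(a_i-1)E_i$, and denote by $E_I^\circ$, $I\subset S$, the associated strata of $W$. Let $L$ be the class of $\mathbb A^1$ in the Grothendieck ring $K_0(\mathrm{Var}_k)$. By Kontsevich's change of variables formula [Ko][DL], both $[X_+]$ and $[X_-]$ are equal to
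$$\sum_{I\subset S}[E_I^\circ]\prod_{i\in I}\frac{L-1}{L^{a_i}-1}$$
in a completion of $\mathcal M_k:=K_0(\mathrm{Var}_k)[L^{-1}]$. With the weak factorization theorem one can replace the completion by a localization at the classes $[\mathbb P^{a-1}]=(L^a-1)/(L-1)$, see [Wa] and [Kaw2].

**0.2.** Are these denominators really needed? In the terminology of Kuznetsov and Shinder [KS], the question is whether K-equivalent varieties are *L-equivalent*, that is, whether $[X_+]=[X_-]$ in $\mathcal M_k$ itself.

For simply connected varieties, a positive answer is predicted by combining the DK conjecture [Kaw1] with [KS, Conjecture 1.6], although the latter is false in general [Me]. The question matters for motivic measures under which $[\mathbb P^{a-1}]$ need not be cancellable. For instance, Kawamata [Kaw2] proves that K-equivalent varieties have the same class in the Grothendieck ring of categories only after tensoring with $\mathbb Q$.

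**0.3.** A K-equivalence is *simple* if $W$ can be chosen to be the blowing-up of each $X_\pm$ along a smooth geometrically connected centre $S_\pm$ [Li][Kan]. Standard flops and Mukai flops are the first examples.

Kanemitsu [Kan] showed that the exceptional divisor is then a family of so-called roofs. Rampazzo and Zhang [RZ] recently classified all roofs. They deduced that simple K-equivalences preserve Chow motives with rational coefficients, and derived categories in dimension at most 15. We answer the question of (0.2) for all simple K-equivalences.

**Theorem.** *Let $X_+$ and $X_-$ be smooth projective $k$-varieties of dimension $n\ge2$, related by a simple K-equivalence. Then*
$$L^{n-2}\big([X_+]-[X_-]\big)=0\quad\text{in }K_0(\mathrm{Var}_k).$$

The same then holds for compositions of simple K-equivalences. We do not settle the question for arbitrary K-equivalences.

**0.4.** We have $[X_+]-[X_-]=[S_+]-[S_-]$. The exceptional divisor is a $\mathbb P^{r-1}$-bundle over both centres, but this only shows that the difference is killed by $[\mathbb P^{r-1}]$.

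The centres are fibred in flag varieties over a common base. If these fibrations were locally trivial for the Zariski topology, the Bruhat decomposition would prove the theorem. In general they are not, even for $k=\mathbb C$, and we must compare two *twisted* flag varieties over a function field.

In types $G_2$ and $F_4$ the two varieties need not have rational points, and they do not become isomorphic over any extension. We replace them by affine bundles, and fibre these over an auxiliary homogeneous space, which is read off from the extended Dynkin diagram. The fibres are then Severi–Brauer varieties, which we can compare directly.

The closest earlier results that we know of for these twisted varieties concern Chow motives. Bonnet [Bo] showed that the two varieties of type $G_2$ have isomorphic motives. Nikolenko, Semenov and Zainoulline [NSZ] obtained a similar isomorphism for certain varieties of type $F_4$. We do not use these results.

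**0.5.** As a consequence, Kawamata's theorem holds for simple K-equivalences with integer coefficients. Also the integral Chow motives of $X_+$ and $X_-$ are stably isomorphic, and their quadratic Euler characteristics agree, see (3.3).

Roofs are moreover a standard source of L-equivalent Calabi–Yau varieties, see [IMOU] and [RZ, Theorem E], where a single roof or a trivial family is used. We show in (3.4) that this construction yields L-equivalent varieties for every family of roofs.

**0.6.** All fields have characteristic zero. In §1 we recall what we need on the Grothendieck ring, torsors and roofs. In §2 we compare the two bases of a roof over an arbitrary field. In §3 we prove the theorem and its consequences.

## 1. Torsors and roofs

**1.1.** A variety over a field $F$ is a reduced separated $F$-scheme of finite type. The ring $K_0(\mathrm{Var}_F)$ is generated by the isomorphism classes $[V]$ of varieties, with relations $[V]=[V']+[V\setminus V']$ for $V'$ closed in $V$, and with product $[V][V']=[V\times_FV']$.

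By a point of a variety $B$ we always mean a point $b$ of the scheme $B$, not necessarily closed, and we write $F(b)$ for its residue field. The following lemma is standard.

**1.2. Lemma.** *Let $V\to B$ and $V'\to B$ be morphisms of $F$-varieties, and let $a,a'\ge0$. Suppose that $L^a[V_b]=L^{a'}[V'_b]$ in $K_0(\mathrm{Var}_{F(b)})$ for every point $b$ of $B$. Then $L^a[V]=L^{a'}[V']$ in $K_0(\mathrm{Var}_F)$.*

*Proof.* By noetherian induction it suffices to prove the equality over some nonempty open subset of $B$, so we may take $B$ irreducible. At its generic point, the equality is a consequence of finitely many isomorphisms and finitely many decompositions into a closed subvariety and its complement. All of these extend over a dense open subset of $B$. ∎

**1.3.** Let $G$ be a linear algebraic group over $F$, and $\xi$ a right $G$-torsor over $F$. We can twist by $\xi$ any quasi-projective $G$-variety, any equivariant morphism and any linearized line bundle. For a closed subgroup $H$, the twist of $G/H$ is $\xi/H$. We use two elementary facts.

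(i) If $H_1$ and $H_2$ are conjugate by an element of $G(F)$, then $\xi/H_1\cong\xi/H_2$.

(ii) Let $H'\subset H$ and let $z$ be a point of $\xi/H$. The fibre $\xi_z$ of $\xi\to\xi/H$ is an $H$-torsor over $F(z)$, and the fibre of $\xi/H'\to\xi/H$ over $z$ is $\xi_z/H'$.

**1.4. Lemma.** *Let $P=U\rtimes M$ be a closed subgroup of $G$, with $U$ unipotent. Then*
$$[\xi/M]=L^{\dim U}\,[\xi/P].$$

*Proof.* The group $U$ acts simply transitively on $P/M$. The action map $U\times P/M\to P/M$ is $P$-equivariant when $P$ acts on $U$ by conjugation. So for each point $z$ of $\xi/P$, the fibre $\xi_z/M$ is a torsor under the twist of $U$ by $\xi_z$, which is a unipotent group over $F(z)$.

In characteristic zero such a torsor is trivial, and a unipotent group is isomorphic as a variety to an affine space. Now apply Lemma 1.2. ∎

**1.5.** A *roof* of rank $r\ge2$ over $F$ consists of morphisms of smooth projective $F$-varieties
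$$Z_+\xleftarrow{\ p_+\ }R\xrightarrow{\ p_-\ }Z_-$$
and a line bundle $\mathcal L$ on $R$, satisfying the following conditions over an algebraic closure $\bar F$.

(i) $R$ is a Fano variety of Picard number two, and $p_+$ and $p_-$ are its two extremal contractions.

(ii) Both $p_\pm$ are $\mathbb P^{r-1}$-bundles, and $\mathcal L$ restricts to $\mathcal O(1)$ on their fibres.

We call $Z_\pm$ the *bases* of the roof. They have the same dimension. It will be essential that $\mathcal L$ is defined over $F$.

**1.6.** Rampazzo and Zhang [RZ, Theorem A] proved that every complex roof occurs in the following list of Kanemitsu, up to exchanging $p_+$ and $p_-$. By the Lefschetz principle, the same holds over every algebraically closed field of characteristic zero.

| type | rank | $R$ | nodes $i,j$ |
|---|---|---|---|
| $A_{r-1}\times A_{r-1}$ | $r\ge2$ | $\mathbb P^{r-1}\times\mathbb P^{r-1}$ | |
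| $A^M_r$ | $r\ge2$ | $\mathrm{Fl}(1,r;r+1)$ | $1,\ r$ |
| $A^G_{2r-2}$ | $r\ge3$ | $\mathrm{Fl}(r-1,r;2r-1)$ | $r-1,\ r$ |
| $C_{3r/2-1}$ | $r\ge2$ even | $\mathrm{IFl}(r-1,r;3r-2)$ | $r-1,\ r$ |
| $D_r$ | $r\ge4$ | $\mathrm{OGr}(r-1,2r)$ | $r-1,\ r$ |
| $F_4$ | $3$ | $F_4/P_{2,3}$ | $2,\ 3$ |
| $G_2$ | $2$ | $G_2/P_{1,2}$ | $1,\ 2$ |
| $G_2^\dagger$ | $3$ | projectivized Ottaviani bundle on $Q^5$ | |

Here $\mathrm{IFl}$ and $\mathrm{OGr}$ refer to isotropic subspaces for a symplectic and a quadratic form, respectively. We number the simple roots as in Bourbaki.

In the six middle rows $R=G/(P_+\cap P_-)$ and $Z_\pm=G/P_\pm$. The group $G$ is the adjoint simple group of the indicated Dynkin type, and $P_\pm$ are the standard maximal parabolic subgroups obtained by omitting the nodes $i$ and $j$. In the last row both bases are five-dimensional quadrics.

The type of a roof over $F$ is by definition its type over $\bar F$.

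**1.7.** Let $W\to X_\pm$ be a simple K-equivalence that is not an isomorphism. Since $K_{W|X_+}=K_{W|X_-}$, the two blowing-ups have the same exceptional divisor $E$, and the centres $S_\pm$ have the same codimension $r$. So we get two $\mathbb P^{r-1}$-bundles $p_\pm:E\to S_\pm$, and $\mathcal L:=\mathcal O_E(-E)$ restricts to $\mathcal O(1)$ on the fibres of both.

Kanemitsu's structure theorem [Kan, Theorem 0.2] says the following when $k=\mathbb C$. There are a smooth projective variety $B$ and smooth morphisms $\pi_\pm:S_\pm\to B$ with $\pi_+p_+=\pi_-p_-$, such that the fibre of $S_+\leftarrow E\to S_-$ over each closed point of $B$ is a roof.

## 2. The two bases of a roof

**2.1. Theorem.** *Let $Z_+$ and $Z_-$ be the bases of a roof over a field $F$, and put $d=\dim Z_\pm$. Then*
$$L^d\,[Z_+]=L^d\,[Z_-]\quad\text{in }K_0(\mathrm{Var}_F).$$

The proof occupies (2.2)–(2.7).

**2.2.** Suppose that the type is one of the six middle rows of (1.6). We take $G$ split over $F$, with a split maximal torus $T\subset P_+\cap P_-$.

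Since the parabolic subgroup $P_+\cap P_-$ is not maximal, a theorem of Demazure [De] says that the automorphism group of $G/(P_+\cap P_-)$ is generated by $G$ and by the automorphisms of the Dynkin diagram that preserve $\{i,j\}$. In none of our cases does a nontrivial diagram automorphism fix both $i$ and $j$. So the group of automorphisms preserving both contractions is $G$. By Galois descent there is a $G$-torsor $\xi$ over $F$ such that
$$Z_\pm\cong\xi/P_\pm .$$

Let $M_\pm$ be the Levi subgroup of $P_\pm$ containing $T$. The unipotent radical of $P_\pm$ has dimension $d$, so Lemma 1.4 yields
$$L^d\,[Z_\pm]=[\xi/M_\pm].\tag{$*$}$$
Recall also that every element of the Weyl group has a representative in $G(F)$.

**2.3.** *Types $A^M$, $A^G$, and $D_r$ with $r$ odd.* Let $w_0$ be the longest element of the Weyl group. In these cases $-w_0$ permutes the simple roots and exchanges $\alpha_i$ and $\alpha_j$. Hence $w_0$ conjugates $M_+$ into $M_-$, and $\xi/M_+\cong\xi/M_-$ by (1.3)(i). We conclude by $(*)$.

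**2.4.** *Type $A_{r-1}\times A_{r-1}$.* Here $d=r-1$, and $H^0(R,\mathcal L)\otimes_F\bar F$ is the space of bilinear forms on a product of two vector spaces of dimension $r$. As $F$ is infinite, $H^0(R,\mathcal L)$ is Zariski dense in this space. So it contains a nondegenerate form. Let $R'\subset R$ be the zero locus of that form.

If $r=2$, then $R'$ is the graph of an isomorphism $Z_+\cong Z_-$. If $r\ge3$, then $R'$, with the restrictions of $p_\pm$ and $\mathcal L$, is a roof over $F$ of type $A^M_{r-1}$ with the same bases $Z_\pm$. Then (2.3) applies.

**2.5.** *Types $C$ and $D_r$ with $r$ even.* Let $G'$ be $\mathrm{Sp}_{3r-2}$ in the first case and $\mathrm{SO}_{2r}$ in the second, so that $G=G'/\{\pm1\}$. Denote by $\mathcal U_m$ the tautological subbundle of rank $m$. On the split roof we have
$$\mathcal L=\det\mathcal U_{r-1}^\vee\otimes\det\mathcal U_r^\vee\qquad\text{and}\qquad\mathcal L=\det\mathcal U_{r-1}^\vee,$$
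respectively. In both cases $G'$ acts on $\mathcal L$, and $-1\in G'$ acts as multiplication by $-1$.

The automorphism group of the split roof *together with its line bundle* is an extension of $G$ by $\mathbb G_m$. By the above it is $(G'\times\mathbb G_m)/\langle(-1,-1)\rangle$. We identify this with the group $\mathbb G_m\cdot G'$ of matrices, compatibly with the actions on flags. Our roof is then the twist of the split one by a torsor under $\mathbb G_m\cdot G'$.

Twisting the standard representation by this torsor, we get an $F$-vector space $V$ with a nondegenerate alternating, respectively symmetric, form. The form takes values in a one-dimensional $F$-vector space, which we identify with $F$. The $Z_\pm$ are the corresponding varieties of isotropic subspaces of $V$.

In type $C$ the space $V$ has a symplectic basis, so the $Z_\pm$ are split. By the Bruhat decomposition $[Z_\pm]=f_\pm(L)$, where $f_\pm(q)\in\mathbb Z[q]$ has the even Betti numbers of $Z_\pm$ as coefficients. Both products $(1+q+\dots+q^{r-1})f_\pm(q)$ equal the analogous polynomial of $R$. So $f_+=f_-$ and $[Z_+]=[Z_-]$.

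In type $D_r$ the $Z_\pm$ are the two components of the variety of maximal isotropic subspaces of $V$. The reflection in any anisotropic vector of $V$ is defined over $F$ and exchanges them. So $Z_+\cong Z_-$.

**2.6.** *Types $G_2$ and $F_4$.* Now $M_+$ and $M_-$ are not conjugate. We conjugate them separately into a common subgroup $H$, in which we can use (2.4).

(1) Let $\alpha_0$ be the lowest root. The extended Dynkin diagrams are
$$\alpha_0-\alpha_2\Rrightarrow\alpha_1\qquad\text{and}\qquad\alpha_0-\alpha_1-\alpha_2\Rightarrow\alpha_3-\alpha_4 .$$
In both diagrams we delete the node $\alpha_2$. By Borel and de Siebenthal [BS], the remaining nodes are the simple roots of a split semisimple subgroup $H$ of $G$ containing $T$. Its type is $A_{r-1}\times A_{r-1}$, where $r=2$ for $G_2$ and $r=3$ for $F_4$.

(2) Consider the character $\lambda$ of $T$ given by
$$\lambda=-(\alpha_1+\alpha_2)\ \text{ for }G_2,\qquad\lambda=-(\alpha_2+\alpha_3)\ \text{ for }F_4.$$
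For $G_2$ its values on $\alpha_0^\vee,\alpha_1^\vee$ are $1,1$. For $F_4$ its values on $\alpha_0^\vee,\alpha_1^\vee,\alpha_3^\vee,\alpha_4^\vee$ are $0,1,0,1$. So $\lambda$ is the sum of a fundamental weight of the factor of $H$ with long roots and a fundamental weight of the factor with short roots.

Let $Q_+$ and $Q_-$ be the maximal parabolic subgroups of $H$ associated to these two fundamental weights, in this order. Then $H/Q_\pm\cong\mathbb P^{r-1}$ and
$$H/(Q_+\cap Q_-)\cong\mathbb P^{r-1}\times\mathbb P^{r-1}.$$
Because $\lambda$ is a character of $T$, the line bundle $\mathcal O(1,1)$ on this product is $H$-linearized. Consequently, for every $H$-torsor $\eta$ over an extension of $F$, the varieties $\eta/Q_+$ and $\eta/Q_-$ are the bases of a roof of type $A_{r-1}\times A_{r-1}$.

We apply this to the torsors $\xi_z$, where $z$ runs through the points of $\xi/H$. By (1.3)(ii), (2.4) and Lemma 1.2 we obtain
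$$L^{r-1}[\xi/Q_+]=L^{r-1}[\xi/Q_-].$$
Let $N_\pm$ be the Levi subgroup of $Q_\pm$ containing $T$. The unipotent radical of $Q_\pm$ has dimension $r-1$, so by Lemma 1.4 this equality says that
$$[\xi/N_+]=[\xi/N_-].\tag{$**$}$$

(3) Each of the groups $N_\pm$ and $M_\pm$ is generated by $T$ and by the root subgroups of its simple roots and their negatives. We label $P_\pm$ such that $P_+$ omits $\alpha_2$, and we write $s_m$ for the reflection in $\alpha_m$. The following table lists the simple roots, together with an element $w$ of the Weyl group of $G$ that maps the first list to the second.

| | simple roots of $N_\pm$ | simple roots of $M_\pm$ | $w$ |
|---|---|---|---|
| $G_2,\ +$ | $\alpha_1$ | $\alpha_1$ | $1$ |
| $G_2,\ -$ | $\alpha_0$ | $\alpha_2$ | $s_0s_2$ |
| $F_4,\ +$ | $\alpha_0,\alpha_3,\alpha_4$ | $\alpha_1,\alpha_3,\alpha_4$ | $s_0s_1$ |
| $F_4,\ -$ | $\alpha_0,\alpha_1,\alpha_3$ | $\alpha_1,\alpha_2,\alpha_4$ | $s_0s_1s_2s_3s_4$ |

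To check the last column, use that $s_as_b(\alpha_a)=\alpha_b$ when the nodes $a$ and $b$ are joined by a simple edge, and that $s_a(\alpha_b)=\alpha_b$ when they are distinct and not joined. In the last row, $s_3s_4$ maps $\alpha_3$ to $\alpha_4$ and fixes $\alpha_0$ and $\alpha_1$. Then $s_0s_1s_2$ maps $\alpha_0,\alpha_1$ to $\alpha_1,\alpha_2$ and fixes $\alpha_4$.

So $N_\pm$ is conjugate to $M_\pm$ by an element of $G(F)$. Combining (1.3)(i), $(*)$ and $(**)$, we find
$$L^d[Z_+]=[\xi/N_+]=[\xi/N_-]=L^d[Z_-].$$

**2.7.** *Type $G_2^\dagger$.* We show that $Z_+\cong Z_-$.

We first work over $\bar F$, where $R$ is the projectivization of an Ottaviani bundle $\mathcal G$ on $Z_+=Q^5$. We need two facts from [Ot]. The bundle $\mathcal G$ is stable. It is the quotient of the dual spinor bundle by a nowhere vanishing section, that is, by an anisotropic vector of the spin representation of $\mathrm{Spin}_7$. The stabilizer of such a vector is $G_2$.

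Let $A$ be the group of automorphisms of $R$ preserving both contractions. The homomorphism $A\to\mathrm{Aut}(Z_+)=\mathrm{SO}_7$ is injective, because $\mathcal G$ has only scalar automorphisms and $\mathrm{Pic}\,Q^5$ has no torsion. Its image contains $G_2$. Now $\mathfrak{so}_7/\mathfrak g_2$ is an irreducible representation of $G_2$, and $G_2$ is its own normalizer in $\mathrm{SO}_7$. So $A$ is $G_2$ or $\mathrm{SO}_7$.

The action of $A$ on the quadric $Z_-$ is nontrivial. Otherwise $A$ would act on each fibre $\mathbb P^2$ of $p_-$. As $A$ is simple of dimension greater than $8$, it would act trivially on these fibres, and hence on $R$.

Both $G_2$ and $\mathrm{SO}_7$ have exactly one nontrivial representation of dimension $7$. It is irreducible and has a unique invariant quadric. Hence there is an $A$-equivariant isomorphism $Z_+\to Z_-$ over $\bar F$, and it is unique by Schur's lemma. Its Galois conjugates are again $A$-equivariant, so it is defined over $F$.

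This finishes the proof of Theorem 2.1. ∎

**2.8.** *Remark.* The line bundle cannot be omitted from the definition of a roof over $F$. Let $C$ be the real conic without real points. Then $C\times\mathbb P^1$ becomes a roof over $\mathbb C$. But $C$ and $\mathbb P^1$ have different classes in $\mathcal M_{\mathbb R}$, since their virtual Poincaré polynomials [MP] are $0$ and $1+u$.

## 3. Simple K-equivalences

**3.1.** A *family of roofs* of rank $r$ over a $k$-variety $B$ consists of $\mathbb P^{r-1}$-bundles $p_\pm:E\to S_\pm$ between varieties over $B$, together with a line bundle $\mathcal L$ on $E$. We require that the fibre over each point $b$ of $B$ is a roof over $k(b)$, with bases of a fixed dimension $d$. Theorem 2.1 and Lemma 1.2 immediately give the following.

**Proposition.** *For every family of roofs, $L^d\,[S_+]=L^d\,[S_-]$ in $K_0(\mathrm{Var}_k)$.*

**3.2. Theorem.** *Let $X_+$ and $X_-$ be smooth projective $k$-varieties of dimension $n\ge2$, related by a simple K-equivalence. Then $L^{n-2}([X_+]-[X_-])=0$ in $K_0(\mathrm{Var}_k)$.*

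*Proof.* We may assume that the K-equivalence is not an isomorphism, and we use the notation of (1.7). Since $X_+\setminus S_+\cong W\setminus E\cong X_-\setminus S_-$, we have
$$[X_+]-[X_-]=[S_+]-[S_-].$$
As $\dim S_\pm\le n-2$, it suffices by (3.1) to show that $S_+\leftarrow E\to S_-$ is a family of roofs over some $k$-variety $B$.

All data are defined over a finitely generated subfield of $k$, and extension of scalars is a homomorphism of Grothendieck rings. So we may suppose that $k$ is a finitely generated subfield of $\mathbb C$. Let $\psi:E_{\mathbb C}\to B'$ be the smooth morphism $\pi_\pm p_\pm$ provided by Kanemitsu's theorem. We show that it descends to $k$.

The fibres of $\psi$ are roofs and $B'$ is projective. So an irreducible curve is contracted by $\psi$ if and only if its numerical class lies in the plane spanned by the lines in the fibres of $p_+$ and $p_-$. Two closed points lie in the same fibre of $\psi$ if and only if they are joined by a chain of such curves. This description involves only $p_+$ and $p_-$. Hence the subvariety
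$$E_{\mathbb C}\times_{B'}E_{\mathbb C}\subset(E\times E)_{\mathbb C}$$
is stable under $\mathrm{Aut}(\mathbb C/k)$, and so it is defined over $k$.

It thus defines a smooth and proper equivalence relation on $E$. The quotient $E\to B$ exists as a $k$-variety and commutes with field extensions [AK, Theorem 2.9], so $B_{\mathbb C}=B'$. By faithfully flat descent, $E\to B$ factors through both $p_+$ and $p_-$.

Finally let $b$ be any point of $B$. An embedding of $k(b)$ in $\mathbb C$ over $k$ defines a closed point of $B'$. So the fibre over $b$ becomes a roof over $\mathbb C$. Together with the restriction of $\mathcal O_E(-E)$, it is therefore a roof over $k(b)$. ∎

*Note.* The proof gives the exponent $d=\dim S_\pm-\dim B$. In types $A_1\times A_1$, $C$, $G_2^\dagger$, and $D_r$ with $r$ even, it gives $[X_+]=[X_-]$ in $K_0(\mathrm{Var}_k)$.

**3.3. Corollary.** *Suppose that $X_+$ and $X_-$ are connected by a sequence of simple K-equivalences. Then they are L-equivalent. In particular:*

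(i) *If $k$ is algebraically closed, then $D^b(X_+)$ and $D^b(X_-)$ have the same class in the Grothendieck ring of pretriangulated categories, with integer coefficients.*

(ii) *There is a Chow motive $N$ with integer coefficients such that $h(X_+)\oplus N\cong h(X_-)\oplus N$.*

(iii) *$X_+$ and $X_-$ have the same $\mathbb A^1$-Euler characteristic in the Grothendieck–Witt ring of $k$.*

*Proof.* The three invariants are given by ring homomorphisms on $K_0(\mathrm{Var}_k)$, constructed in [BLL], [GS] and [ABOWZ], respectively. These send $L$ to $1$, to the class of the Lefschetz motive, and to $\langle-1\rangle$. All three are units, so Theorem 3.2 applies. For (ii), recall that two objects have the same class in the Grothendieck group of an additive category precisely when they are stably isomorphic. ∎

**3.4.** Consider a family of roofs and a section $s$ of $\mathcal L$ on $E$. Let $Y_\pm\subset S_\pm$ be the zero locus of the induced section of the vector bundle $p_{\pm*}\mathcal L$. The Calabi–Yau pairs of [IMOU] and [RZ] are of this form.

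**Corollary.** *For every family of roofs and every section $s$,*
$$L^{d+r-1}\big([Y_+]-[Y_-]\big)=0\quad\text{in }K_0(\mathrm{Var}_k).$$

*Proof.* We use the cut-and-paste argument of [IMOU]. Let $D\subset E$ be the zero locus of $s$. The fibre of $D\to S_\pm$ is $\mathbb P^{r-1}$ over the points of $Y_\pm$, and $\mathbb P^{r-2}$ over the other points. By Lemma 1.2,
$$[D]=[\mathbb P^{r-2}]\,[S_\pm]+L^{r-1}[Y_\pm].$$
Subtract the two expressions, multiply by $L^d$, and use (3.1). ∎

**3.5.** *Example.* Twisted roofs really occur in Theorem 3.2. Given a family of roofs over a smooth projective geometrically connected base, put
$$W=\mathbb P_E(\mathcal O\oplus\mathcal L)\qquad\text{and}\qquad X_\pm=\mathbb P_{S_\pm}(\mathcal O\oplus p_{\pm*}\mathcal L),$$
where projective bundles parametrize quotients. Then $W$ is the blowing-up of each $X_\pm$ along the section $S_\pm$ given by the summand $\mathcal O$. The exceptional divisor and the codimension are the same on both sides, so this is a simple K-equivalence.

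Take for instance $k=\mathbb R$, and twist the split roof of type $G_2$ by the torsor defining the compact form of $G_2$. We obtain two simply K-equivalent real sevenfolds. The centres have Fano indices $5$ and $3$, so they are not isomorphic over $\mathbb C$, although both have the class $[\mathbb P^5]$ there.

Over $\mathbb R$ the centres have no points. As in (2.8), neither has the class $[\mathbb P^5]$ in $\mathcal M_{\mathbb R}$, so counting cells does not compare them. Their classes in $\mathcal M_{\mathbb R}$ are nevertheless equal, by (2.6).

**3.6.** *Remark.* Our proof uses the classification (1.6) in an essential way. For K-equivalences that are not compositions of simple ones, we do not know the answer to the question in (0.2).
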